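# Æther Misalignment and Universal-Horizon Mechanics for Rotating AdS Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Einstein–æther theory with $c_{14}=0$, the tilt of the æther at an anti-de Sitter (AdS) boundary is a source that can do work on a black hole. This has been established only for static, spherically symmetric solutions. Here we include rotation. For any stationary solution with twist-free æther and asymptotically AdS spin-2 metric, we show that the source is the æther expansion. Its response is the æther volume flux minus a multiple of the thermodynamic volume. We then prove that rotating black holes with a true universal horizon exist for every subextremal spin and every tilt. Their response follows from a maximum principle and contains a spin term with no static counterpart. Finally, we derive their first law, whose horizon term is an explicit integral of the shear and differential rotation of the universal horizon.

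## 1 Introduction

A universal horizon is a leaf of the preferred foliation that no signal can cross outwards, whatever its speed [2,3]. Einstein–æther theory with $c_{14}=0$ has exact static AdS black holes with such horizons [4], and in these solutions the æther may be tilted relative to the Killing time at infinity. Building on Refs. [5,6], Arata et al. [1] showed that the tilt $\alpha$ and the decaying æther mode $\beta$ form a canonical pair. From this they obtained Hamiltonians for several boundary conditions and a first law with a boundary work term.

Their derivation uses spherical symmetry throughout, and they leave rotation open. One difficulty is that $\beta$ is defined by a radial ansatz. A more serious one is the lack of suitable solutions. For generic couplings, rotating æther black holes have twist, and no universal horizon is found perturbatively [7] or numerically [8]. The known exact æther on Kerr also has twist and only a quasi-universal horizon [9,10]. Rotating universal horizons are known in three dimensions [11] and to first order in the spin [12].

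Two works on foliations come closest to what is needed. Couch et al. [14] introduced the volume current of a maximal foliation, studied the final maximal slice of Kerr, and gave a non-rigorous argument for the existence of such foliations. De Felice [13] recently computed rotating constant-mean-curvature (CMC) foliations numerically, for zero or positive cosmological constant. They cross the Killing horizon, but their interior endpoint is not determined.

In this work we address both difficulties. We define the response without any spatial symmetry and show that the obstruction found in Ref. [1] holds for all stationary twist-free solutions with an asymptotically AdS spin-2 metric. We prove that rotating, misaligned black holes with a universal horizon exist throughout the subextremal range. We then evaluate the horizon term of their first law in closed form.

Several ingredients are borrowed. The disformal map is Foster's [15], and it was used in the covariant phase space (CPS) in Ref. [6]. The relation of the $c_{14}=0$ theory to CMC slicings of general relativity is known [13,16]. A vector divergence also plays the role of a cosmological constant in Ref. [17]. The thermodynamic volume comes from Refs. [18,19], and the existence proof relies on the methods of Bartnik and Gerhardt [25–27].

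Section 2 introduces the theory and its spin-2 frame. Section 3 identifies the canonical pair, Sec. 4 presents the rotating solutions, and Sec. 5 gives their Hamiltonians. The first law is derived in Sec. 6, and we conclude in Sec. 7. Appendices A–C contain the existence proof.

We use signature $(-,+,+,+)$. Bold symbols are differential forms, $\xi\cdot$ is contraction with a vector, and $\delta$ is the exterior derivative on field space. Mean curvature means the divergence of the future unit normal.

## 2 Theory and the spin-2 frame

### 2.1 Action and couplings

For a unit timelike æther $u^\mu$ with expansion $\vartheta=\nabla_\mu u^\mu$ and acceleration $\mathfrak a^\mu$, the Lagrangian is

$$
\mathbf L=\frac{\boldsymbol\epsilon}{16\pi G}\Big[R-2\Lambda_0-c_1\nabla_\mu u_\nu\nabla^\mu u^\nu-c_2\vartheta^2-c_3\nabla_\mu u_\nu\nabla^\nu u^\mu+c_4\mathfrak a^2\Big].\tag{2.1}
$$

We write $c_{13}=c_1+c_3$, and similarly for other sums. We assume $c_{14}=0$, $c_{13}<1$ and $c_{123}>0$, and define

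$$
\nu=\sqrt{1-c_{13}},\qquad c_\ell=\nu^2+\tfrac32c_{123},\qquad P_0=-\frac{\Lambda_0}{8\pi G}.\tag{2.2}
$$

### 2.2 Twist-free solutions

The spin-2 metric and the corresponding unit æther are

$$
\tilde g_{\mu\nu}=g_{\mu\nu}-\frac{c_{13}}{\nu^2}u_\mu u_\nu,\qquad \tilde u^\mu=\nu u^\mu .\tag{2.3}
$$

Thus $\tilde{\boldsymbol\epsilon}=\boldsymbol\epsilon/\nu$ and $\tilde\vartheta=\nu\vartheta$. The three-form $\boldsymbol\eta=u\cdot\boldsymbol\epsilon$ is the same in both frames and obeys $d\boldsymbol\eta=\vartheta\boldsymbol\epsilon$.

Foster's redefinition [15] preserves the form of the action. It leaves $c_{14}$ unchanged and divides $1-c_{13}$ and $c_{123}$ by $\nu^2$. Up to a covariant exact form, therefore,

$$
\mathbf L=\frac{\boldsymbol\epsilon}{16\pi G}\big[\tilde R-2\Lambda_0-c_{123}\vartheta^2\big]+(\text{a term quadratic in the twist}).\tag{2.4}
$$

On twist-free configurations the last term contributes nothing to the field equations, the symplectic potential or the Noether charge. The expansion term varies as

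$$
\delta(\vartheta^2\boldsymbol\epsilon)=2\,d(\vartheta\,\delta\boldsymbol\eta)-2\,d\vartheta\wedge\delta\boldsymbol\eta-\vartheta^2\delta\boldsymbol\epsilon .\tag{2.5}
$$

Varying the æther at fixed $\tilde g$ shows that $d\vartheta$ is parallel to $u$. Suppose the solution is invariant under a vector $\chi$, with $u\cdot\chi\neq0$ on a dense set. Then $\vartheta$ is constant, and the metric equation says that $\tilde g$ is an Einstein metric. We write

$$
\vartheta=-3\alpha,\qquad \tilde R_{\mu\nu}=-\frac{3}{L^2}\tilde g_{\mu\nu},\qquad \frac1{L^2}=-\frac{\Lambda_0}{3}+\frac32c_{123}\alpha^2 .\tag{2.6}
$$

Conversely, any CMC foliation of an Einstein metric gives a solution through Eqs. (2.3) and (2.6).

On the static family, $\alpha$ is the tilt parameter of Ref. [1]. The effective cosmological constant of $g$ is $\Lambda=3(c_{13}\alpha^2-L^{-2})$. We assume $L^{-2}>0$, which follows from $\Lambda<0$ whenever $c_{13}\ge0$.

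## 3 Covariant phase space and the boundary canonical pair

### 3.1 Surface-charge one-form

The Iyer–Wald form is $\mathbf k_\chi=\delta\mathbf Q_\chi-\chi\cdot\boldsymbol\Theta$, where $\mathbf Q$ is the Noether charge and $\boldsymbol\Theta$ the symplectic potential [20]. For $\chi$-invariant fields and variations, its integral over a closed surface is unchanged by algebraic field redefinitions and by covariant exact terms in $\mathbf L$. We may therefore use Eq. (2.4).

The integral also vanishes on a variation $\pounds_\zeta\phi$ of the fields $\phi$, for any vector $\zeta$. Indeed,

$$
\delta_\zeta\mathbf Q_\chi=\pounds_\zeta\mathbf Q_\chi+\mathbf Q_{[\chi,\zeta]},\qquad \boldsymbol\Theta(\pounds_\zeta\phi)=d\mathbf Q_\zeta+\zeta\cdot\mathbf L .
$$

Hence both terms of $\mathbf k_\chi$ equal $\mathbf Q_{[\chi,\zeta]}+\chi\cdot\zeta\cdot\mathbf L$ up to exact forms.

From Eq. (2.5), the æther contributes

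$$
\boldsymbol\Theta_{\text{æ}}=-\frac{c_{123}}{8\pi G}\vartheta\,\delta\boldsymbol\eta,\qquad \mathbf Q_{\xi,\text{æ}}=-\frac{c_{123}}{8\pi G}\vartheta\,\xi\cdot\boldsymbol\eta .\tag{3.1}
$$

The rest of its Noether current shifts $\Lambda_0$ to $-3/L^2$ in the Einstein–Hilbert current. The covariant boundary term $(c_{123}/8\pi G)\,\vartheta\boldsymbol\eta$ converts $\boldsymbol\Theta_{\text{æ}}$ into $(c_{123}/8\pi G)\,\delta\vartheta\,\boldsymbol\eta$. Fixing the expansion is thus a Dirichlet condition, with no symmetry assumed.

In $\mathbf k_\chi$ the terms containing $\delta\boldsymbol\eta$ cancel. Set $\tilde\chi=\nu\chi$, and let $\tilde{\mathbf k}$ and $\tilde{\mathbf Q}$ denote the forms of general relativity built from $\tilde g$. Then

$$
\oint_S\mathbf k_\chi=\oint_S\tilde{\mathbf k}_{\tilde\chi}+\frac{3c_{123}}{8\pi G}\,\Phi(S)\,\delta\alpha,\qquad \Phi(S):=\oint_S\chi\cdot\boldsymbol\eta .\tag{3.2}
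$$

Here $\Phi(S)$ is the preferred three-volume that flows inwards through $S$ per unit Killing time.

### 3.2 Source and response

Let $\tilde g$ be asymptotically AdS with boundary metric $-dt^2+L^2d\Omega^2$ and $\tilde\chi=\partial_t$. For the static family this reproduces the normalization of $\chi$ in Ref. [1]. Let $S$ be homologous to a cut of infinity, and let $M$ be the AdS mass of $\tilde g$. At fixed $L$ one has $\oint_S\tilde{\mathbf k}_{\tilde\chi}=\delta M$ [21]. Define

$$
P=\frac{3}{8\pi GL^2},\qquad \mathcal V(S)=\frac1P\Big(\oint_S\tilde{\mathbf Q}_{\tilde\chi}-\frac M2\Big).\tag{3.3}
$$

We claim that, when $L$ also varies,

$$
\oint_S\tilde{\mathbf k}_{\tilde\chi}=\delta M-\mathcal V(S)\,\delta P .\tag{3.4}
$$

By linearity it suffices to check one variation that changes $L$. Take the scaling $\delta\tilde g=2\tilde g-\pounds_{t\partial_t}\tilde g$, which preserves the normalization of $\tilde\chi$ and has $\delta M=M$ and $\delta P=-2P$. The Lie derivative does not contribute. The variation $2\tilde g$ has $\tilde{\boldsymbol\Theta}=0$ and $\delta\tilde{\mathbf Q}=2\tilde{\mathbf Q}$. Both sides of Eq. (3.4) therefore equal $2\oint_S\tilde{\mathbf Q}_{\tilde\chi}$.

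Now $d\tilde{\mathbf Q}_{\tilde\chi}=P\,\chi\cdot\boldsymbol\epsilon$ and $d(\chi\cdot\boldsymbol\eta)=3\alpha\,\chi\cdot\boldsymbol\epsilon$. It follows that

$$
\boxed{\;\beta:=\frac{\Phi(S)-3\alpha\,\mathcal V(S)}{4\pi}\;}\tag{3.5}
$$

does not depend on $S$. Equation (2.6) gives $\delta P=\delta P_0+(9c_{123}/8\pi G)\,\alpha\,\delta\alpha$. Combining this with Eqs. (3.2) and (3.4), we obtain

$$
\boxed{\;\oint_S\mathbf k_\chi+\mathcal V(S)\,\delta P_0=\delta M+\frac{3c_{123}}{2G}\,\beta\,\delta\alpha\;}\tag{3.6}
$$

The field-space exterior derivative of this one-form is $-(3c_{123}/2G)\,\delta\alpha\wedge\delta\beta$. Thus $\alpha$ and $\beta$ are canonically conjugate, and stationarity is the only symmetry we have used.

On the static family, $\Phi=4\pi(\alpha r^3+\beta)$ and $\mathcal V=4\pi r^3/3$, so Eq. (3.5) returns the decaying mode of Ref. [1]. There $\tilde g$ is Schwarzschild–AdS, with mass $M_{\rm K}-c_{13}\alpha\beta/G$ in terms of the Komar mass $M_{\rm K}$. This is the Dirichlet energy of Ref. [1], which is therefore the mass of the spin-2 metric.

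## 4 Rotating AdS black holes

### 4.1 Solutions with a universal horizon

Take $\tilde g$ to be Kerr–AdS, and set

$$
\begin{gathered}
A=r^2+a^2,\qquad \rho^2=r^2+a^2\cos^2\theta,\qquad \Xi=1-a^2/L^2,\\
\Delta=A(1+r^2/L^2)-2mr,\qquad \Delta_\theta=1-a^2\cos^2\theta/L^2 .
\end{gathered}
$$

In ingoing coordinates that do not rotate at infinity,

$$
\rho^2\tilde g^{-1}=\Delta\,\partial_r^2+2\,\partial_r\Big[A\partial_v+a\Big(1+\frac{r^2}{L^2}\Big)\partial_\varphi\Big]+\Delta_\theta\partial_\theta^2+\frac{(a\sin^2\theta\,\partial_v+\Delta_\theta\partial_\varphi)^2}{\Delta_\theta\sin^2\theta},\tag{4.1}
$$

and $\sqrt{-\tilde g}=\rho^2\sin\theta/\Xi$. Boyer–Lindquist time is $t=v-r_*$, with $r_*'=A/\Delta$ and $r_*(\infty)=0$. Subextremal means that $m>0$, $|a|<L$, and $\Delta$ has two simple roots $r_-<r_+$. We work in the region $r>r_-$.

The Killing vectors are $\chi=\partial_v/\nu$ and $\psi=\partial_\varphi$. The æther drops out of $\oint\mathbf k_\psi=-\delta J$, because $\psi\cdot\boldsymbol\eta$ vanishes on an axisymmetric surface. The standard Kerr–AdS charges [22] then give

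$$
M=\frac{m}{G\,\Xi^2},\qquad J=\frac{\nu\,ma}{G\,\Xi^2}.\tag{4.2}
$$

On a spacelike hypersurface $r=R(\theta)$, the induced metric in Boyer–Lindquist coordinates takes the form

$$
h=X^2d\bar t^{\,2}+Y^2d\theta^2+Z^2(d\varphi-\Omega\,d\bar t)^2,\qquad \bar t=\nu t,\qquad \chi=\partial_{\bar t}.\tag{4.3}
$$

We write $d\mathcal A=YZ\,d\theta\,d\varphi$ for the area element of a cut, and $K_{ab}$ for the extrinsic curvature with respect to $g$.

**Theorem.** *For every subextremal Kerr–AdS metric and every real $\alpha$, the following hold.*

1. *There is exactly one spacelike hypersurface $\mathcal U=\{r=R(\theta)\}$ with $r_-<R<r_+$ and $\tilde g$-mean curvature $\tilde\vartheta=-3\nu\alpha$. It depends analytically on the parameters.*

2. *The exterior $\mathcal E=\{r>R(\theta)\}$ has a smooth spacelike foliation $v-F(r,\theta)=\text{const}$ with this mean curvature, whose leaves end on the cuts $t=\text{const}$ of infinity. There its normal $\tilde u$ approaches, with all derivatives, the æther of the maximally symmetric solution with tilt $\alpha$.*

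3. *The field $\tilde u$ extends across $\mathcal U$ as a stationary, twist-free $C^1$ field with the same expansion, and $\mathcal U$ is one of its leaves. The curvature of $g$ is continuous across $\mathcal U$. The foliation in item 2 is the only one of that form whose normal tends to the normal of $\mathcal U$.*

4. *On $\mathcal U$ one has $u\cdot\chi=0$. The peeling surface gravity $\kappa_{\rm UH}=\frac12|\mathfrak a\cdot\chi|$ is the positive constant given by*

$$
4\kappa_{\rm UH}^2=\min_{f(\theta)}\frac{\oint X\big[Y^{-2}f'^2+(\nu^2K_{ab}K^{ab}+3/L^2)f^2\big]d\mathcal A}{\oint X^{-1}f^2\,d\mathcal A}.\tag{4.4}
$$

The proof is in the appendices. By Sec. 2.2, the metric $g_{\mu\nu}=\tilde g_{\mu\nu}+c_{13}\tilde u_\mu\tilde u_\nu$ and the æther $u^\mu=\tilde u^\mu/\nu$ solve the Einstein–æther equations for any twist coupling. The fields are smooth off $\mathcal U$ and $C^1$ across it, so there is no surface layer. The metric $g$ is asymptotically AdS when $c_{13}\alpha^2L^2<1$, which is the static condition $\Lambda<0$.

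Every point of $\mathcal E$ is joined to infinity along its own leaf, while curves that advance in preferred time cross $\mathcal U$ only inwards. Hence $\mathcal U$ is a universal horizon in the strict sense of Ref. [3].

### 4.2 The response

At the Killing horizon, Eq. (3.3) is the Smarr relation. There $\mathcal V$ equals the thermodynamic volume $\frac{4\pi}{3}\big(r_+A(r_+)/\Xi+ma^2/\Xi^2\big)$ [19]. Transporting it with $\chi\cdot\boldsymbol\epsilon$ gives

$$
\mathcal V_{\rm UH}=\frac{2\pi}{3\Xi}\int_0^\pi R\,(R^2+3a^2\cos^2\theta)\sin\theta\,d\theta+\frac{4\pi}{3}\frac{ma^2}{\Xi^2}.\tag{4.5}
$$

The flux $\Phi_{\rm UH}=\oint X\,d\mathcal A$ is the volume of $\mathcal U$ per unit Killing time. Evaluating Eq. (3.5) on $\mathcal U$, we find

$$
\beta=\max_{R}\frac1{2\Xi}\int_0^\pi\Big[\frac{\rho}{\nu}\sqrt{-\Delta-\Delta_\theta R'^2}-\alpha R\,(R^2+3a^2\cos^2\theta)\Big]\sin\theta\,d\theta-\frac{\alpha\,ma^2}{\Xi^2}.\tag{4.6}
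$$

The maximum is over spacelike hypersurfaces $r=R(\theta)$ between $r_-$ and $r_+$. Functionals of this type also appear in holographic complexity [14,23].

To see that $\mathcal U$ is the maximizer, use the foliation of Appendix B.1, whose unit normal $n$ has divergence $\tilde\vartheta+x$. By the reversed Cauchy–Schwarz inequality, the volume of a competitor is at most the flux of $n$ through it. By Gauss's theorem, its value in Eq. (4.6) is then below that of $\mathcal U$ by at least a positive multiple of $\int|x|$, taken over the region between them.

Since $\beta$ is an extremum, its first derivatives can be computed at fixed $R$. At fixed $(m,L,\alpha)$ this gives

$$
\beta=\beta_0+a^2\Big[\frac{\beta_0}{L^2}+\frac{X}{6}-\frac{1+r_{\rm UH}^2/L^2}{2\nu^2X}-\alpha\,(r_{\rm UH}+m)\Big]+O(a^4).\tag{4.7}
$$

Here $\beta_0$, $r_{\rm UH}$ and $X=\alpha r_{\rm UH}+\beta_0/r_{\rm UH}^2$ refer to the static solution. Similarly, $\partial_m\beta=r_{\rm UH}/(\nu^2X)>0$ at $a=0$. By analyticity, $\delta\alpha\wedge\delta\beta$ is nonzero on a dense open subset of the rotating family, also at fixed $\Lambda_0$.

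The right-hand side of Eq. (3.2) contains no variation of the æther other than $\delta\alpha$. We take it as the definition of the surface one-form on this family. Differentiability of the exterior foliation in the parameters is then not needed, and we do not prove it.

## 5 Boundary conditions and Hamiltonians

At fixed $P_0$, Eq. (3.6) is locally integrable on a set of solutions exactly when $\delta\alpha\wedge\delta\beta$ pulls back to zero on it. The three boundary conditions of Ref. [1] thus remain admissible when the spin varies freely. Within the stationary family, their Hamiltonians are

$$
\begin{aligned}
\delta\alpha=0:&\qquad M_{\rm D}=\frac{m}{G\,\Xi^2},\\
\delta\beta=0:&\qquad M_{\rm N}=M_{\rm D}+\frac{3c_{123}}{2G}\,\alpha\beta,\\
\beta=\beta(\alpha):&\qquad H^{\rm mix}=M_{\rm D}+\frac{3c_{123}}{2G}\int\beta(\alpha)\,d\alpha .
\end{aligned}\tag{5.1}
$$

The last term of Eq. (4.6), which equals $-\alpha GJ^2/(\nu^2M)$, cannot be dropped. Subtracting only the geometric volume from the flux would define $\beta_{\rm geo}=\beta+\alpha ma^2/\Xi^2$. At fixed $\beta_{\rm geo}$,

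$$
\delta\alpha\wedge\delta\beta=-\alpha\,\delta\alpha\wedge\delta\big(ma^2/\Xi^2\big).
$$

For $\alpha\ne0$ this is already nonzero at small nonzero spin. That boundary condition therefore admits no Hamiltonian, although it coincides with the Neumann condition for static solutions.

## 6 Universal-horizon balance and the first law

We now evaluate $\not\!\delta\mathcal H_\chi^{\rm UH}=\oint\mathbf k_\chi$ on a cut of $\mathcal U$. By Sec. 3.1, we may identify nearby solutions so that $\mathcal U$ and the coordinates of Eq. (4.3) stay fixed. Since $\chi$ is tangent to $\mathcal U$, the standard pullbacks to a spacelike hypersurface give, up to exact forms,

$$
\tilde{\mathbf Q}_{\tilde\chi}=\frac{\nu^2}{8\pi G}(K\chi)\cdot\boldsymbol\eta,\qquad
\tilde\chi\cdot\tilde{\boldsymbol\Theta}=\frac{\nu^2}{16\pi G}\big(K^{ab}\delta h_{ab}+2\,\delta\vartheta\big)\,\chi\cdot\boldsymbol\eta .\tag{6.1}
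$$

Here $(K\chi)^a=K^a{}_b\chi^b$. Split $K_{ab}=\sigma_{ab}-\alpha h_{ab}$, where $\sigma_{ab}$ is the shear.

The trace part contributes $(\nu^2/4\pi G)\,\Phi_{\rm UH}\,\delta\alpha$. Adding the æther term of Eq. (3.2) replaces $\nu^2$ by $c_\ell$.

For the shear part, use the orthonormal frame $e_1=(\chi+\Omega\psi)/X$, $e_2=\partial_\theta/Y$, $e_3=\psi/Z$. Then

$$
\begin{aligned}
(\sigma\chi)\cdot\boldsymbol\eta&=(X\sigma_{11}-\Omega Z\sigma_{13})\,d\mathcal A,\\
\tfrac12\sigma^{ab}\delta h_{ab}&=\sigma_{11}\,\delta\ln X+\sigma_{22}\,\delta\ln Y+\sigma_{33}\,\delta\ln Z-\sigma_{13}\frac ZX\,\delta\Omega .
\end{aligned}\tag{6.2}
$$

The angular momentum density on the horizon is $d\mathcal J=-(\nu^2/8\pi G)Z\sigma_{13}\,d\mathcal A$, with $\oint d\mathcal J=J$. The terms in $\delta X$ and $\delta\Omega$ cancel between the two expressions in Eq. (6.1), leaving

$$
\boxed{\begin{aligned}
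\not\!\delta\mathcal H_\chi^{\rm UH}={}&\oint\Omega\,\delta(d\mathcal J)+\frac{c_\ell}{4\pi G}\,\Phi_{\rm UH}\,\delta\alpha\\
&+\frac{\nu^2}{8\pi G}\oint X\Big[\delta\sigma_{11}+(\sigma_{11}-\sigma_{22})\frac{\delta Y}{Y}+(\sigma_{11}-\sigma_{33})\frac{\delta Z}{Z}\Big]d\mathcal A .
\end{aligned}}\tag{6.3}
$$

Equation (3.6) now gives the first laws of the rotating family:

$$
\begin{aligned}
\delta M_{\rm D}&=\not\!\delta\mathcal H_\chi^{\rm UH}+\mathcal V_{\rm UH}\,\delta P_0-\frac{3c_{123}}{2G}\,\beta\,\delta\alpha,\\
\delta M_{\rm N}&=\not\!\delta\mathcal H_\chi^{\rm UH}+\mathcal V_{\rm UH}\,\delta P_0+\frac{3c_{123}}{2G}\,\alpha\,\delta\beta .
\end{aligned}\tag{6.4}
$$

The angular velocity $\Omega$ need not be constant on $\mathcal U$. It enters as it does for a differentially rotating fluid [24]. Equations (3.3) and (6.1) also give the Smarr formula

$$
M_{\rm D}=\frac{\nu^2}{4\pi G}\oint X(\sigma_{11}-\alpha)\,d\mathcal A+2\oint\Omega\,d\mathcal J-2P\,\mathcal V_{\rm UH}.\tag{6.5}
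$$

In the static case, $\sigma_{11}=-2\sigma_{22}=-2\sigma_{33}=2\beta/r_{\rm UH}^3$, and Eq. (6.3) reduces to

$$
\not\!\delta\mathcal H_\chi^{\rm UH}=\frac{\Phi_{\rm UH}}{4\pi G}\,\varpi,\qquad \varpi=c_\ell\,\delta\alpha+\frac{\nu^2}{r_{\rm UH}^3}\,\delta\beta .\tag{6.6}
$$

This is the complete horizon heat of Ref. [1], that is, the sum of its area and æther-flux terms. When $\Lambda_0$ may vary, $(\alpha,\beta,r_{\rm UH})$ are independent coordinates, and

$$
\varpi\wedge\delta\varpi=c_\ell\,\nu^2\,\delta\alpha\wedge\delta(r_{\rm UH}^{-3})\wedge\delta\beta\neq0 .
$$

So this heat has no integrating factor. On the full family, no functions $T$, $S$ and $\Omega_H$ bring Eq. (6.3) to the form $T\delta S+\Omega_H\delta J$, since that already fails at $J=0$.

## 7 Conclusions

The source–response structure of Ref. [1] does not depend on spherical symmetry. For stationary twist-free solutions, the source is the æther expansion, the response is Eq. (3.5), and the Dirichlet energy is the mass of the spin-2 metric. Rotating solutions exist for all subextremal spins and all tilts, and they have true universal horizons. Their surface gravity, response and first law are given by Eqs. (4.4), (4.6) and (6.4).

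Our results are limited to $c_{14}=0$, $L^{-2}>0$ and a twist-free æther. Inside $\mathcal U$ we construct the æther only near the horizon, where it is not unique. We claim only $C^1$ regularity across $\mathcal U$, because higher angular modes generally enter with non-integer powers, as in Ref. [2]. Stability and formation by collapse remain open.

## Appendix A: Analytic tools

In the appendices all geometric quantities refer to $\tilde g$, and we keep the tilde only on $\tilde\vartheta$. "CMC" means spacelike with mean curvature $\tilde\vartheta$. A time function has a timelike gradient and increases to the future. We write $K[\tau]$ for the mean curvature of the level sets of $\tau$.

### A.1 Standard results

**(E1) Barriers** [25,27]. In a spacetime with compact Cauchy surfaces, suppose that a spacelike Cauchy surface with $K>K_0$ lies in the past of one with $K<K_0$. Then a smooth spacelike Cauchy surface with $K=K_0$ lies between them.

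**(E2) Dirichlet problem** [25, Sec. 4; 26, Theorem 4.1]. Let $\Sigma^0$ be a compact, smooth, acausal spacelike hypersurface with boundary. Suppose its domain of dependence $D(\Sigma^0)$ has compact closure in a globally hyperbolic region. Then $D(\Sigma^0)$ has a smooth CMC Cauchy surface with the same boundary.

**(E3) Uniqueness** [28]. These solutions are unique if $R_{\mu\nu}n^\mu n^\nu>0$ for all unit timelike $n$. Here this quantity equals $3/L^2$.

Displacing a CMC hypersurface a distance $f$ to the past changes its mean curvature, to first order, by

$$
\mathcal Lf=(-D^2+q)f,\qquad q=K_{ab}K^{ab}+3/L^2>0.\tag{A.1}
$$

We also use the comparison principle. If $d\tau\ne0$ and $\tau$ has an interior extremum on a CMC hypersurface, then $d\tau$ is timelike there. For future-increasing $\tau$, one has $K[\tau]\le\tilde\vartheta$ at a minimum and $K[\tau]\ge\tilde\vartheta$ at a maximum. If the level set through that point is itself CMC, the two hypersurfaces coincide locally, by the strong maximum principle.

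### A.2 Tilt estimate

The following estimate is Bartnik's [25,26]. We include a proof of the version we use.

**Lemma 1.** *Let $\tau$ be a time function near a compact set $\mathcal K$, and let $T$ be the future unit normal of its level sets. Let $\Sigma$ be CMC with normal $u$, and suppose $\Sigma\cap\{\tau\ge0\}$ is a compact subset of $\mathcal K$. Define the tilt $\gamma=-u\cdot T$. There is a $p$, depending only on $\tilde\vartheta$ and on bounds for $\tau$ and the metric on $\mathcal K$, such that a positive maximum of $\gamma\tau^p$ on $\Sigma\cap\{\tau\ge0\}$ lies on $\partial\Sigma$ or at a point where $\gamma\le2$.*

*Proof.* Let $k$ be the largest absolute eigenvalue of $K_{ab}$. The Codazzi equation gives $D^aK_{ab}=0$. Differentiating $\gamma$ then yields

$$
|D\gamma|\le k\gamma+C\gamma^2,\qquad D^2\gamma\ge\gamma|K|^2-C\gamma^2|K|-C\gamma^3 .
$$

Since the trace is fixed, $|K|^2\ge\frac54k^2-C$. Hence $D^2\ln\gamma\ge\frac18|D\ln\gamma|^2-C\gamma^2$. Moreover, $|D^2\tau|\le C\gamma^2$, and $|D\tau|^2\ge c\gamma^2$ when $\gamma>2$.

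At an interior maximum, $D\ln\gamma=-pD\tau/\tau$. If $\gamma>2$ there and $p>8$, the second-derivative test gives $c\,(p^2/8-p)\le C(\tau^2+p\tau)$. This fails for large $p$. ∎

Where the tilt is bounded, the CMC equation is uniformly elliptic and all derivatives obey interior estimates [30].

We also need a local consequence. Consider coordinates $(y^0,y)$ with uniformly controlled metric, in which $y^0$ is a time function. Let $y^0=f(y)$ be a CMC graph over $|y|\le1$ with $\sup|f|$ sufficiently small. Lemma 1 with $\tau=y^0+\varepsilon(\frac12-|y|^2)$, for a small fixed $\varepsilon$, bounds the tilt on $|y|\le\frac12$. Schauder estimates then give, on a smaller ball,

$$
\|f\|_{C^j}\le C_j\big(\sup|f|+\|K[y^0]-\tilde\vartheta\|_{C^j}\big).\tag{A.2}
$$

## Appendix B: The universal horizon

### B.1 Interior CMC cylinders

Identify $v\sim v+1$ in the region $r_-<r<r_+$. The time function $-r$ then has compact level sets, which are Cauchy surfaces. Their mean curvature is

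$$
K[-r]=\frac{\Delta'}{2\rho\sqrt{-\Delta}}-\frac{r\sqrt{-\Delta}}{\rho^3}.\tag{B.1}
$$

It tends uniformly to $\pm\infty$ as $r\to r_\pm$. By (E1) and (E3), there is a unique Cauchy surface of each constant mean curvature $\tilde\vartheta+x$. Uniqueness makes it invariant under $\partial_v$ and $\partial_\varphi$. It is transverse to the null vector $\partial_r$, so it has the form $r=R(\theta)$.

The operator $\mathcal L$ is invertible on these surfaces. By the implicit function theorem, they depend analytically on $x$ and on the parameters. The past displacement per unit $x$ solves $\mathcal Lf=1$ and is therefore positive. Comparison with Eq. (B.1) at the extrema of $R$ shows that $R\to r_\pm$ as $x\to\pm\infty$.

The surfaces thus foliate the region, and $-x$ is a time function. We set $\mathcal U=\{x=0\}$, which proves item 1. For $a=0$, the remaining statements are properties of the explicit solutions [1,4]. From now on we take $a\neq0$, so that $r_->0$.

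### B.2 Leaves near $\mathcal U$

Use Gaussian coordinates $(w,\bar t,\theta,\varphi)$ about $\mathcal U$, where $w$ is proper time to the past. The CMC equation for an axisymmetric graph $w=f(\bar t,\theta)$ is $\mathcal Lf=O(f^2)$, with a remainder that involves up to two derivatives. By Eq. (4.3),

$$
X^2\mathcal L=-\partial_{\bar t}^2+\mathcal L_0,\qquad \mathcal L_0=-\frac{X}{YZ}\,\partial_\theta\frac{XZ}{Y}\partial_\theta+X^2q .\tag{B.2}
$$

The operator $\mathcal L_0$ is positive and self-adjoint for the measure $X^{-1}d\mathcal A$. Its lowest eigenvalue $\lambda^2$ is simple, has an eigenfunction $\phi>0$, and equals the minimum in Eq. (4.4). Let $\lambda_1^2$ be the next eigenvalue, and fix $0<\epsilon<\min(\lambda,\lambda_1-\lambda)$.

**Lemma 2.** *For each $C_0\ne0$ there is a CMC graph over a half-cylinder $\bar t\le-T_0$ that satisfies, with all derivatives,*

$$
f=C_0\,e^{\lambda\bar t}\phi+O\big(e^{(\lambda+\epsilon)\bar t}\big).\tag{B.3}
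$$

*Conversely, every axisymmetric CMC graph with $f=O(e^{\lambda\bar t})$ has this form for some real $C_0$.*

*Proof.* Since $(\lambda+\epsilon)^2$ is not an eigenvalue, $\mathcal L$ is an isomorphism from $e^{(\lambda+\epsilon)\bar t}C^{2,1/2}$ to $e^{(\lambda+\epsilon)\bar t}C^{0,1/2}$ on axisymmetric functions on the full cylinder [29]. Cut off the nonlinear remainder outside $\bar t\le-T_0$. It is $O(e^{2\lambda\bar t})$, so the equation for $f-C_0e^{\lambda\bar t}\phi$ is a contraction when $T_0$ is large.

For the converse, Eq. (A.2) shows that all derivatives of $f$ are $O(e^{\lambda\bar t})$. Hence $\mathcal Lf=O(e^{2\lambda\bar t})$. Subtract a particular solution of order $e^{(\lambda+\epsilon)\bar t}$ and expand the rest in eigenfunctions of $\mathcal L_0$. This gives Eq. (B.3), and Schauder estimates control the higher derivatives. ∎

For $\bar t\ll0$, the function $f$ is strictly monotone in $\bar t$. Its translates therefore foliate one side of $\mathcal U$, selected by the sign of $C_0$. Their normal is proportional to $dw-f_{\bar t}\,d\bar t-f_\theta\,d\theta$.

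Regard $f_{\bar t}$ and $f_\theta$ as functions of $(w,\theta)$. Both vanish as $w\to0$, as do their angular derivatives, while

$$
\partial_wf_{\bar t}=\frac{f_{\bar t\bar t}}{f_{\bar t}}\to\lambda,\qquad \partial_wf_\theta=\frac{f_{\bar t\theta}}{f_{\bar t}}\to\frac{\phi'}{\phi}.\tag{B.4}
$$

These limits do not depend on $C_0$. Any two such foliations on opposite sides of $\mathcal U$ therefore join into a $C^1$ æther.

The lapse is $N=-u\cdot\chi=\lambda w+o(w)$. On $\mathcal U$, stationarity and hypersurface orthogonality give $\mathfrak a\cdot\chi=u^\mu\partial_\mu(u\cdot\chi)=\lambda$. This expression is the same in both frames, which proves Eq. (4.4).

The Gauss, Codazzi and Ricci equations express the curvature of the physical metric through that of $\tilde g$, together with $K_{ab}$ and $N^{-1}D_aD_bN$. By Eq. (B.3), these have limits on $\mathcal U$ that do not depend on $C_0$. The physical curvature is thus continuous.

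Finally, write the solution with $C_0=1$ as $v=F_1(r,\theta)$ on a region $0<x\le3x_0$. Then $F_1=(\nu\lambda)^{-1}\ln x+O(1)$.

## Appendix C: The exterior foliation

Set $b=a^2\sin^2\theta/\Delta_\theta\le a^2$. For axisymmetric $\tau$, Eq. (4.1) gives

$$
\rho^2|d\tau|^2=\Delta\tau_r^2+2A\tau_r\tau_v+b\,\tau_v^2+\Delta_\theta\tau_\theta^2 .\tag{C.1}
$$

The vector $-\partial_r$ is future null. For $r>r_+$ we have $A^2/\Delta>a^2$, so $t$ is a time function there. We set $x=+\infty$ on $r\ge r_+$.

### C.1 A collar at infinity

Let $N_0^{-2}=-g^{tt}$. The metric of a constant-$t$ slice, divided by $N_0^2$, extends smoothly to $1/r=0$. Let $z$ be the distance from the boundary in this rescaled metric. On a collar $z\le3z_0$,

$$
g=N_0^2\big[-dt^2+dz^2+\text{angular terms}\big],
$$

where $zN_0/L$ is smooth up to $z=0$ and equals $1$ there. The functions $t\pm z$ are null. We write "$z\ge c$" for the complement of $\{z<c\}$.

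For a graph $t=f(z)$, put $s=f'/\sqrt{1-f'^2}$. Then $u^z=s/N_0$, and its divergence is linear in $s$:

$$
LK=(1+O(z))\,zs'-(3+O(z))\,s .\tag{C.2}
$$

Let $s_0=\nu\alpha L$, and let $f_\pm$ be the graphs with $f_\pm(0)=0$ and $s=s_0\pm\Gamma z^{1/2}$. They satisfy

$$
L(K-\tilde\vartheta)=\mp\big(\tfrac52+O(z)\big)\Gamma z^{1/2}+O(z).
$$

We fix $z_0$ so small that, for every $\Gamma\ge1$ and $z\le z_0$,

$$
K[t-f_+]<\tilde\vartheta<K[t-f_-].\tag{C.3}
$$

Note that $f_\pm(z_0)\to\pm z_0$ as $\Gamma\to\infty$.

### C.2 Approximating problems

By Eq. (C.1), $v-F_*(r)$ is a time function if $F_*'>0$ and $2AF_*'-\Delta F_*'^2>a^2$. At each $r$ the allowed slopes form an interval. The slope $1$ is allowed up to slightly beyond $r_+$, and $A/\Delta$ is allowed for $r>r_+$. We may therefore choose a smooth $F_*$ that equals $r_*$ on the collar. Now put

$$
F_0=\eta(x)F_1+(1-\eta(x))F_*+G_0(x).
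$$

Here the cutoff $\eta$ falls from $1$ to $0$ within $2x_0<x<3x_0$. The function $G_0$ is nondecreasing, constant for $x\le x_0$, and zero for large $x$. We choose it steep enough that $G_0'+\eta'(F_1-F_*)\ge0$.

Then $d(v-F_0)$ is a nonnegative combination of differentials of time functions, so $v-F_0$ is a time function on $\mathcal E$. Future causal curves cannot re-enter $\mathcal E$. Hence $\Sigma^0=\{v=F_0\}$ is acausal.

Let $\Sigma_n^0$ be the part of $\Sigma^0$ with $x\ge1/n$ and $z\ge1/n$. Its domain of dependence obeys three bounds.

- Ingoing principal null geodesics have constant $v$ and must meet $\Sigma^0_n$. This bounds $v$, with an upper bound independent of $n$.
- Outgoing ones obey $dr/dv=\Delta/2A$ and must also meet $\Sigma_n^0$. Since $r_-$ is a fixed point of this equation, $r$ stays away from $r_-$.
- In the collar, follow the null generators of $t\pm z$ outwards. From a point with $z<1/n$ they miss $\Sigma_n^0$. A point with $z\ge1/n$ and $|t|>z-1/n$ is chronologically related to $\partial\Sigma_n^0$. Neither kind of point lies in $D(\Sigma_n^0)$.

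The closure of $D(\Sigma_n^0)$ is thus compact, and it lies in the globally hyperbolic region $D(\Sigma^0)$. By (E2) and (E3), there is an axisymmetric, achronal CMC hypersurface $\Sigma_n$ with boundary $\partial\Sigma_n^0$. It satisfies $|t|\le z$ in the collar.

Comparison at a minimum of $x$ shows that $x>0$ on $\Sigma_n$. A negative interior minimum is impossible, and a zero one would force $\Sigma_n\subset\mathcal U$.

### C.3 Height bound

We claim that, uniformly in $n$,

$$
|v-F_0|\le C\quad\text{on }\Sigma_n .\tag{C.4}
$$

In the collar this follows from $|t|\le z$. On $x\ge x_0$, the upper bound follows from the upper bound on $v$. On $x\le x_0$, the level sets of $v-F_0$ are CMC and $v-F_0$ vanishes on the inner boundary. Comparison then gives the upper bound there too.

For the lower bound, we need a barrier that crosses the Killing horizon. For $\tau=v-Br$, set $W^2=2AB-\Delta B^2-b$. Where $W^2>0$, the normal has $u^r=-(A-\Delta B)/(\rho W)$. Taking its divergence gives

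$$
K[\tau]=\frac{\Delta'B}{2\rho W}-\frac{rW}{\rho^3B}+\frac{AB-b}{\rho W}\Big[\frac{\Delta'B-4r}{2W^2}+\frac{r}{\rho^2B}\Big].\tag{C.5}
$$

Moreover, $W^2/B^2\le2A/B-\Delta$. Take $r_1<r_+$ close to $r_+$, and take $B$ large. The points with $r\ge r_1$ and $W^2>0$ then lie near $r_+$, where $\Delta'>0$, and $W/B$ is small at these points. The first term of Eq. (C.5) is large, the second is small, and the third is positive.

Thus we can fix $r_1$, with $x>3x_0$ on $r\ge r_1$, such that the following holds for all large $B$: we have $K[v-Br]>\tilde\vartheta$ at every point of $r\ge r_1$ where the level sets are spacelike.

Choose $r_2\in(r_1,r_+)$ and define

$$
\begin{aligned}
F_2&=B_1(x-2x_0)&&\text{on }\{x\ge x_0,\ r\le r_2\},\\
F_3&=B\big(r-\tfrac12(r_1+r_2)\big)&&\text{on }\{r\ge r_1\}.
\end{aligned}
$$

For large $B_1$ we have $K[v-F_2]=\tilde\vartheta+x+O(1/B_1)>\tilde\vartheta$. Also, $F_2<F_1$ at $x=x_0$ and $F_2>F_1$ at $x=3x_0$. Taking $B$ large next, we get $F_3<F_2$ at $r_1$ and $F_3>F_2$ at $r_2$.

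Let $F_-$ be the maximum of those $F_i$, $i=1,2,3$, that are defined at a given point. It is continuous. At an interior minimum of $v-F_-$ on $\Sigma_n$, the function $v-F_i$ with $F_i=F_-$ also has a local minimum. This is impossible for $i=2,3$. For $i=1$, it forces $v-F_-$ to be locally constant.

The minimum over $\Sigma_n\cap\{z\ge z_0\}$ is therefore attained on the inner boundary or at $z=z_0$. It is uniformly bounded in both places. Since $F_--F_0$ is bounded on $z\ge z_0$, Eq. (C.4) follows.

### C.4 Tilt bound and limit

Choose $\zeta(z)$ with $0\le\zeta'\le\frac12$, equal to $z/2$ for $z\le z_0$ and constant for $z\ge2z_0$. For $0<z_1\le z_0$, consider

$$
\tau_+=v-F_*+\zeta-z_1/4,\qquad \tau_-=-t+\zeta-z_1/4 .
$$

The first is a time function. The second is a time function on $r>r_+$ for the reversed time orientation.

On $\Sigma_n$, both are negative for $z<z_1/6$, because $|t|\le z$. The first is also negative for $v\ll0$. The second is negative near $r_+$, where $t=v-r_*\to+\infty$ uniformly by Eq. (C.4). For large $n$, the sets $\Sigma_n\cap\{\tau_\pm\ge0\}$ therefore lie in fixed compact sets and avoid $\partial\Sigma_n$.

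At each point with $z_1\le z\le z_0$, one of $\tau_\pm$ is at least $z_1/4$. Lemma 1 bounds the tilt there, uniformly in $n$.

Next apply Lemma 1 to $\Sigma_n\cap\{z\ge z_0\}$ with $\tau=v-F_*+C'$, for an arbitrary constant $C'$. The inner boundary has $\tau<0$ for large $n$, and the tilt at $z=z_0$ has just been bounded. The tilt is thus uniformly bounded on every compact set.

A subsequence now converges smoothly to a closed, achronal, axisymmetric CMC hypersurface $\Sigma\subset\mathcal E$ without boundary. Each $\Sigma_n$ joins its two boundary spheres, so $\Sigma$ reaches both ends of $\mathcal E$. It obeys Eq. (C.4), and $|t|\le z$ in the collar.

### C.5 The two ends

The null functions $t\pm z$ have no extrema on $\Sigma$, so in fact $|t|<z$. For large $\Gamma$ we therefore have $f_-\le t\le f_+$ at $z=z_0$. Both $t-f_+$ and $t-f_-$ tend to zero at infinity. By Eq. (C.3) and comparison, $f_-\le t\le f_+$ throughout $z\le z_0$. Thus

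$$
t=\frac{s_0}{\sqrt{1+s_0^2}}\,z+O(z^{3/2})\quad\text{on }\Sigma .\tag{C.6}
$$

Rescale the collar coordinates about a point by its value of $z$. The metric is then Poincaré AdS up to $O(z)$. The hypersurface $\Sigma$ is a graph within $O(z^{1/2})$ of the tilted plane in Eq. (C.6), whose mean curvature is $\tilde\vartheta+O(z)$. By Eq. (A.2), the normals agree up to $O(z^{1/2})$ with all derivatives. The normal of this plane is the boundary form of the maximally symmetric æther with tilt $\alpha$.

Near $\mathcal U$, Eq. (C.4) places $\Sigma$ between two translates of $\{v=F_1\}$. Being achronal and without boundary, it is a graph $w=f(\bar t,\theta)$ with $ce^{\lambda\bar t}\le f\le Ce^{\lambda\bar t}$. Lemma 2 gives Eq. (B.3) with $C_0>0$.

### C.6 Foliation and uniqueness

The function $N=-u\cdot\chi$ solves $\mathcal LN=0$ on $\Sigma$, because $\chi$ is Killing. It is positive near infinity, where $\chi$ is timelike, and near $\mathcal U$, by Eq. (B.3). Since $q>0$, the maximum principle gives $N>0$ everywhere.

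The projection of $\Sigma$ along $\chi$ to the orbit space of $\mathcal E$ is therefore a local diffeomorphism. It is proper by Eq. (C.4), and hence a covering. It has one sheet, because near infinity the orbits are timelike and $\Sigma$ is achronal.

So $\Sigma=\{v=F(r,\theta)\}$, and its translates foliate $\mathcal E$. This proves item 2. Joining this foliation to a solution of Lemma 2 with $C_0<0$, as in Appendix B.2, gives item 4 and the extension in item 3.

For uniqueness, let $\hat F$ define a second such foliation, with normal $\hat u$ and lapse $\hat N$. The vector $u-\hat u$ is divergence-free, and

$$
(u-\hat u)^\mu\partial_\mu(F-\hat F)=(-u\cdot\hat u-1)\Big(\frac1N+\frac1{\hat N}\Big)\ge0 .\tag{C.7}
$$

Let $\Psi$ be a bounded $C^1$ function that vanishes on $[-\varepsilon,\varepsilon]$ and has positive derivative elsewhere. Integrate the divergence of $\Psi(F-\hat F)(u-\hat u)$ over the orbit space. There is no contribution from infinity, where $F-\hat F\to0$. There is none from $\mathcal U$, where $u-\hat u\to0$.

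By Eq. (C.7), $u=\hat u$ wherever $|F-\hat F|>\varepsilon$. Then $d(F-\hat F)=0$ on that set, so the set is empty. Since $\varepsilon$ is arbitrary, $F=\hat F$. This completes the proof of the theorem. ∎

## References

[1] W. Arata, M. Ismail, S. Liberati, L. Martin, D. Mattingly and G. Neri, *Asymptotic Æther Misalignment and Universal-Horizon Mechanics*, arXiv:2610.12559.

[2] D. Blas and S. Sibiryakov, arXiv:1110.2195.

[3] J. Bhattacharyya, M. Colombo and T. P. Sotiriou, arXiv:1509.01558.

[4] J. Bhattacharyya and D. Mattingly, arXiv:1408.6479.

[5] W. Arata, M. Ismail, S. Liberati, L. Martin, D. Mattingly and G. Neri, arXiv:2606.27437.

[6] W. Arata, S. Liberati and G. Neri, arXiv:2603.28851.

[7] E. Barausse, T. P. Sotiriou and I. Vega, arXiv:1512.05894.

[8] A. Adam, P. Figueras, T. Jacobson and T. Wiseman, arXiv:2108.00005.

[9] E. Franzin, S. Liberati and J. Mazza, arXiv:2312.06891.

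[10] F. Del Porro, S. Liberati and J. Mazza, arXiv:2504.07215.

[11] T. P. Sotiriou, I. Vega and D. Vernieri, arXiv:1405.3715.

[12] E. Barausse and T. P. Sotiriou, arXiv:1307.3359.

[13] A. De Felice, arXiv:2611.11775.

[14] J. Couch, S. Eccles, T. Jacobson and P. Nguyen, arXiv:1807.02186.

[15] B. Z. Foster, Phys. Rev. D **72** (2005) 044017.

[16] J. Bellorín and A. Restuccia, Int. J. Mod. Phys. D **21** (2012) 1250029.

[17] M. Henneaux and C. Teitelboim, Phys. Lett. B **222** (1989) 195.

[18] D. Kastor, S. Ray and J. Traschen, Class. Quantum Grav. **26** (2009) 195011.

[19] M. Cvetič, G. W. Gibbons, D. Kubizňák and C. N. Pope, Phys. Rev. D **84** (2011) 024037.

[20] V. Iyer and R. M. Wald, Phys. Rev. D **50** (1994) 846.

[21] S. Hollands, A. Ishibashi and D. Marolf, Class. Quantum Grav. **22** (2005) 2881.

[22] G. W. Gibbons, M. J. Perry and C. N. Pope, Class. Quantum Grav. **22** (2005) 1503.

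[23] A. Belin, R. C. Myers, S.-M. Ruan, G. Sárosi and A. J. Speranza, arXiv:2210.09647.

[24] J. M. Bardeen, B. Carter and S. W. Hawking, Commun. Math. Phys. **31** (1973) 161.

[25] R. Bartnik, Commun. Math. Phys. **94** (1984) 155.

[26] R. Bartnik, Acta Math. **161** (1988) 145.

[27] C. Gerhardt, Commun. Math. Phys. **89** (1983) 523.

[28] D. Brill and F. Flaherty, Commun. Math. Phys. **50** (1976) 157.

[29] V. G. Maz'ya and B. A. Plamenevskii, Math. Nachr. **81** (1978) 25.

[30] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer (2001), Chs. 6 and 13.
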